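\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thmconstruction}}
\newtheorem*{thmB}{Theorem~\ref{thmcomparison}}
\newtheorem*{thmC}{Theorem~\ref{thmcounter}}
\newtheorem*{corD}{Corollary~\ref{coruniversal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label={\normalfont(\roman*)}]}{\end{enumerate}}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\OO}{\mathcal{O}}
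\newcommand{\PP}{\mathbb{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sL}{\mathcal{L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
\textbf{\large Homotopy Invariants in Derived Finite Tensor Categories\\[0.5ex] and the Failure of Finite Generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The Ext algebra of a finite tensor category, its $E_2$-structure and its action on all other Ext groups depend only on the bounded derived category with its monoidal product. We prove that this information does not imply the finite generation of cohomology conjectured by Etingof and Ostrik, nor the tensor product property for support varieties. To a smooth projective variety $Y$ of odd dimension with a full strong exceptional collection of line bundles we attach a finite-dimensional symmetric algebra whose bounded derived category is rigid symmetric monoidal, with a simple module as the unit. Its cohomology is finitely generated if and only if the anticanonical bundle of $Y$ is semiample. In that case, the tensor product property holds if and only if $Y$ is Fano. This yields counterexamples to the derived form of both statements in every characteristic. The monoidal products in question are not exact on modules, so the Etingof--Ostrik Conjecture itself is neither proved nor disproved here.
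\end{abstract}

\tableofcontents

\section{Introduction and summary}

Let $\cat C$ be a finite tensor category over an algebraically closed field $k$, with monoidal unit $I$. The central problem about its homological algebra is the conjecture of Etingof and Ostrik \cite{EO}. It predicts that $\Ext^*_{\cat C}(I,I)$ is a finitely generated algebra and that $\Ext^*_{\cat C}(I,X)$ is a finitely generated module over it for all $X\in\cat C$. Among the known cases are finite group schemes \cite{FS}, small quantum groups \cite{GK} and large classes of pointed Hopf algebras \cite{MPSW,AAPW}. The behavior under duality and Drinfeld centers is studied in \cite{NP}, and Bergh \cite{Bergh} recently showed that the conjecture is equivalent to a finiteness condition on Hochschild cohomology.

Finite generation leads to a theory of support varieties, and thereby to a second problem. Is the support of $X\otimes X'$ the intersection of the supports of $X$ and $X'$ if $\cat C$ is braided \cite{BPW1}? This \emph{tensor product property} can fail without a braiding \cite{BPW2}. It is closely related to the conjectural description of the Balmer spectrum in \cite{NVY}.

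The Ext algebra has far more structure than its product. Schweigert and Woike \cite{SW} construct an $E_2$-structure on the homotopy invariants of every braided commutative algebra in the Drinfeld center. They deduce that the cochains computing $\Ext^*_{\cat C}(I,I)$ embed into the Hochschild cochains as an $E_2$-algebra. An $E_2$-structure and such an embedding exist as soon as the \emph{derived} category is monoidal, and the two problems above can be stated in that generality as well.

We therefore call a finite-dimensional self-injective algebra $\Lambda$, together with a rigid monoidal structure on $\Db(\Lambda)$ whose unit is a simple module, a \emph{derived finite tensor category} (Definition~\ref{defderived}). Exactly one axiom of a finite tensor category has been dropped: the monoidal product of two modules is allowed to be a complex.

\begin{itemize}
\item[(Q)] \slshape Does every derived finite tensor category have finitely generated cohomology? If the cohomology is finitely generated and the monoidal product is braided, does the tensor product property hold?
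\end{itemize}

We answer both parts in the negative, even for symmetric monoidal products, for which the $E_2$-structure is the restriction of an $E_\infty$-structure. The examples come from algebraic geometry. Call a connected smooth projective variety \emph{admissible} if it has a full strong exceptional collection of line bundles.

\begin{thmA}
Let $Y$ be an admissible variety of odd dimension $m$. There is a finite-dimensional symmetric algebra $\Lambda_Y$ and a rigid symmetric monoidal structure on $\Db(\Lambda_Y)$ whose unit $I$ is a one-dimensional module, such that
\[
\Ext^{\,n(m+1)+i}_{\Lambda_Y}(I,I)\cong H^i(Y,\omega_Y^{-n})\qquad\text{for } n\ge0,\ 0\le i\le m ,
\]
compatibly with products. All Ext groups between finite-dimensional $\Lambda_Y$-modules grow at most polynomially.
\end{thmA}

For these categories, both parts of (Q) are questions about positivity.

\begin{thmB}[Comparison Theorem]
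Let $Y$ be an admissible variety of odd dimension.
\begin{pnum}
\item $\Db(\Lambda_Y)$ has finitely generated cohomology if and only if $\omega_Y^{-1}$ is semiample.
\item If $\omega_Y^{-1}$ is semiample, then $\Db(\Lambda_Y)$ has the tensor product property if and only if $\omega_Y^{-1}$ is ample.
\end{pnum}
\end{thmB}

Suitable rational threefolds now answer (Q).

\begin{thmC}
There are symmetric derived finite tensor categories with each of the following properties.
\begin{pnum}
\item The Ext algebra of the unit is not finitely generated.
\item The cohomology is finitely generated and the Ext algebra of the unit is a normal Cohen--Macaulay domain concentrated in even degrees. Nevertheless, the tensor product property fails, and support varieties do not distinguish the thick tensor ideals of the stable category.
\item Neither the Ext algebra of the unit nor the Hochschild cohomology is finitely generated modulo nilpotent elements.
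\end{pnum}
In {\normalfont(i)} and {\normalfont(ii)} the field $k$ is arbitrary. In {\normalfont(iii)} it is any algebraically closed field that is not algebraic over a finite field.
\end{thmC}

\subparagraph{Our motivation.}
The problem one would like to solve is the Etingof--Ostrik Conjecture itself, and this article falls short of that. Our categories are not derived categories of finite tensor categories (Remark~\ref{remnotexact}).

What we obtain is a constraint on every possible proof. The following properties, even taken together, do not imply finite generation: rigidity, simplicity of the unit, a symmetric Frobenius structure on the underlying algebra, polynomial growth, an $E_\infty$-structure on cochains, and a split embedding into Hochschild cohomology. If one adds finite generation and the vanishing of odd cohomology, they still do not imply the tensor product property. A proof of either statement must use that the monoidal product preserves the abelian category. The Comparison Theorem indicates what this exactness has to deliver, namely the positivity of a line bundle.

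\subparagraph{Other applications.}
The same construction shows that homotopy invariants of commutative algebras in the derived setting can be as complicated as the cohomology of an arbitrary line bundle.

\begin{corD}
Let $M$ be a line bundle on a projective variety $Z$. There is a symmetric derived finite tensor category, a commutative algebra $\mathbb T$ in it and an even number $d>0$ such that
$\Ext^*(I,\mathbb T)\cong\bigoplus_{n\ge0}H^{*-nd}(Z,M^n)$
as graded algebras.
\end{corD}

\subparagraph{Relation to earlier work.}
The algebra $\Lambda_Y$ is the trivial extension of the endomorphism algebra of a tilting bundle. The relation between trivial extensions and the total space of the canonical bundle is well known, see Bridgeland \cite{Bridgeland} and Segal \cite{Segal}. Keller \cite{KellerOrbit} relates trivial extensions to orbit categories. The equivalence of \emph{linear} categories behind Theorem~\ref{thmconstruction} is an instance of Koszul duality for Keller's Calabi--Yau completions \cite{KellerCY}; we include a direct proof. Our contribution is to transport the monoidal structure along this equivalence and to determine its effect on (Q).

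The geometric input for Theorem~\ref{thmcounter}~(iii) is Zariski's example of a section ring that is not finitely generated \cite{Zariski}. Algebras whose Hochschild cohomology is not finitely generated modulo nilpotents were first found by Xu \cite{Xu}, and a symmetric one was given by Wang and Zhou \cite{WZ}. The additional feature in (iii) is the rigid symmetric monoidal structure with simple unit.

\subparagraph{Conventions.}
\begin{enumerate}[topsep=2pt,itemsep=0pt,label={(\arabic*)}]
\item The field $k$ is algebraically closed, of arbitrary characteristic. We write $V^*$ for the $k$-linear dual.
\item Modules are right modules. For a finite-dimensional algebra $\Lambda$, we denote by $\Db(\Lambda)$ the bounded derived category of finite-dimensional modules.
\item Derived categories are regarded as $k$-linear stable $\infty$-categories. Monoidal products on them are $k$-linear and preserve cofiber sequences in each variable. Tensor products, limits and colimits are derived.
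\item Gradings are cohomological, and $\Ext^j(X,X')=H^j\RHom(X,X')$.
\item Points of varieties are closed points. A line bundle is \emph{semiample} if some positive power of it is globally generated.
\end{enumerate}

\section{A reminder on support varieties and exceptional collections}

\begin{definition}\label{defderived}
A \emph{derived finite tensor category} is a finite-dimensional self-injective algebra $\Lambda$ together with a monoidal structure on $\Db(\Lambda)$ such that every object has a left and a right dual and the unit $I$ is a simple module placed in degree zero. We call it \emph{symmetric} if the monoidal structure is symmetric.
\end{definition}

A finite tensor category is linearly equivalent to the category of modules over a self-injective algebra and has an exact monoidal product \cite{EO}. Its derived category is therefore an example. Conversely, suppose that in Definition~\ref{defderived} the monoidal product of any two modules is a module. Tensoring with a module is then $t$-exact, and we recover the usual situation of an exact monoidal product on the abelian category.

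The basic formal properties of finite tensor categories persist.

\begin{proposition}\label{propformal}
Let $\Db(\Lambda)$ be a derived finite tensor category.
\begin{pnum}
\item The perfect complexes form a two-sided tensor ideal. Hence the stable module category of $\Lambda$ is rigid monoidal.
\item $\RHom(I,I)$ is an $E_2$-algebra, and an $E_\infty$-algebra in the symmetric case.
\item There are maps of graded algebras $\Ext^*(I,I)\to HH^*(\Lambda)\to\Ext^*(I,I)$ whose composition is the identity.
\end{pnum}
\end{proposition}

\begin{proof}
An object $X$ is perfect if and only if $\Ext^*(X,X')$ is finite-dimensional for all $X'\in\Db(\Lambda)$. By the duality adjunctions, this condition is preserved by tensoring with any object on either side. The stable module category is the quotient of $\Db(\Lambda)$ by the perfect complexes \cite{Rickard}. This proves (i).

Statement (ii) holds for the endomorphisms of the unit in any $k$-linear (symmetric) monoidal $\infty$-category \cite{Lurie}.

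For (iii), a class $\zeta\in\Ext^j(I,I)$ defines a natural transformation $\zeta\otimes-$ from the identity functor to the shift $[j]$. Its restriction to the perfect complexes is a class $\hat\zeta\in HH^j(\Lambda)$. The second map is the action of Hochschild cohomology on $I$. Let $Q\to I$ be a finite truncation of a projective resolution, long enough for $\Ext^j(I,I)\to\Ext^j(Q,I)$ to be injective. The actions of $\zeta$ and $\hat\zeta$ agree on $Q$. By naturality, they agree on $I$.
\end{proof}

Write $R=\Ext^*(I,I)$. We say that $\Db(\Lambda)$ \emph{has finitely generated cohomology} if $R$ is a finitely generated algebra and $\Ext^*(I,X)$ is a finitely generated $R$-module for every $X$. In that case, the \emph{support variety} $V(X)\subset\Proj R$ is the zero set of the kernel of $-\otimes X:R\to\Ext^*(X,X)$. The \emph{tensor product property} is the equality
\[
V(X\otimes X')=V(X)\cap V(X')\qquad\text{for all }X,X' .
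\]
The support variety depends only on the image of $X$ in the stable category, where every complex is isomorphic to a module. It therefore makes no difference whether one states this property for complexes or for modules.

A sequence $(E_1,\dots,E_r)$ of line bundles on a connected smooth projective variety $Y$ is a \emph{full strong exceptional collection} if
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item $\Ext^*(E_j,E_i)=0$ for $j>i$,
\item $\Ext^{>0}(E_i,E_j)=0$ for all $i,j$,
\item the $E_i$ generate the bounded derived category $\Db(Y)$ of coherent sheaves.
\end{itemize}
We then call $Y$ \emph{admissible}. With $T=\bigoplus_iE_i$ and $A=\End(T)$, the functor
\begin{equation}\label{eqtilting}
\RHom(T,-):\Db(Y)\longrightarrow\Db(A)
\end{equation}
is an equivalence \cite{Bondal}, and all simple $A$-modules are one-dimensional. After tensoring the collection with $E_r^{-1}$, we may and will assume that $E_r=\OO_Y$. Then
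\begin{equation}\label{eqnormalization}
\RHom(\OO_Y,T)\simeq k .
\end{equation}

The following sources of admissible varieties are standard.

\begin{lemma}\label{lemadmissible}
The following varieties are admissible:
\begin{pnum}
\item projective spaces, and products of admissible varieties;
\item $\PP(\OO_W\oplus N)$ for a line bundle $N$ on an admissible variety $W$;
\item the blow-up of $\PP^2$ in finitely many distinct points.
\end{pnum}
\end{lemma}

\begin{proof}
Part (i) follows from Beilinson's collection \cite{Beilinson} and the K\"unneth formula.

For (ii), let $q:\PP(\cat E)\to W$ be the projection, with $q_*\OO(1)=\cat E$. If $(E_i)$ is a collection on $W$, then the bundles $q^*E_i$, followed by the bundles $q^*E_i\otimes\OO(1)$, form a full exceptional collection \cite{Orlov}. It is strong once $H^{>0}(W,E_i^{-1}\otimes E_j\otimes\cat E)=0$ for all $i,j$. We achieve this by tensoring $\cat E$ with a high power of an ample line bundle, which does not change $\PP(\cat E)$.

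For (iii), let $F_1,\dots,F_t$ be the exceptional curves and $H$ the pullback of a line. Consider
\[
\OO,\ \OO(F_1),\ \dots,\ \OO(F_t),\ \OO(H),\ \OO(2H) .
\]
The cokernel of $\OO\to\OO(F_i)$ is $\OO_{F_i}(-1)$, so these bundles generate by \cite{Orlov}. The derived direct image of $\OO(F_j)$ on $\PP^2$ is the structure sheaf. That of $\OO(-F_i)$, and that of $\OO(F_j-F_i)$ for $j\neq i$, is the ideal sheaf $\cat I$ of the $i$-th point. The required vanishing now follows because $\cat I$, $\OO(-1)$ and $\OO(-2)$ are acyclic, while $\cat I(1)$, $\cat I(2)$ and $\OO(a)$ for $a\ge0$ have no higher cohomology.
\end{proof}

\section{The monoidal structure on the derived category of a trivial extension}

In this section and the next, $Y$ is an admissible variety of odd dimension $m$, and $T$ and $A$ are as above. We put
\[
d=m+1,\qquad L=\omega_Y^{-1},\qquad \sL=L[-d],\qquad \sS=\bigoplus_{n\ge0}\sL^{n} .
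\]
Since $d$ is even, $\sS$ is a sheaf of strictly commutative differential graded algebras with zero differential. In particular, it is a commutative algebra in the derived category of quasi-coherent sheaves on $Y$. Let $\cat M$ be the symmetric monoidal category of $\sS$-modules.

For $G\in\Db(Y)$, we have two objects of $\cat M$. One is the free module $\pi^*G=G\otimes\sS$. The other is $\iota_*G$, which is $G$ with $\sS$ acting through the augmentation $\sS\to\OO_Y$. They fit into a cofiber sequence
\begin{equation}\label{eqkoszul}
\pi^*(G\otimes\sL)\xrightarrow{\ u\ }\pi^*G\longrightarrow\iota_*G ,
\end{equation}
natural in $G$, where $u$ is the multiplication.

Let $\cat D\subset\cat M$ be the thick subcategory generated by the free modules $\pi^*G$. These are compact and dualizable, and they are closed under monoidal products and duals. Hence $\cat D$ is a rigid symmetric monoidal category of compact objects, with unit $\sS$. It contains all $\iota_*G$ by \eqref{eqkoszul}.

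\begin{lemma}\label{lemhoms}
For $G,G'\in\Db(Y)$ there are natural equivalences
\begin{align}
\RHom_{\cat M}(\pi^*G,\pi^*G')&\simeq\bigoplus_{n\ge0}\RHom_Y(G,G'\otimes L^n)[-nd] ,\label{eqfree}\\
\RHom_{\cat M}(\iota_*G,\pi^*G')&\simeq\RHom_Y(G,G'\otimes\omega_Y[m])\simeq\RHom_Y(G',G)^* ,\label{eqmixed}\\
\RHom_{\cat M}(\iota_*G,\iota_*G')&\simeq\RHom_Y(G,G')\oplus\RHom_Y(G',G)^* .\label{eqtorsion}
\end{align}
The projection to the first summand in \eqref{eqtorsion} forgets the $\sS$-action.
\end{lemma}

\begin{proof}
The equivalence \eqref{eqfree} is the free-forgetful adjunction combined with the compactness of $G$.

Apply $\RHom_{\cat M}(-,\pi^*G')$ to \eqref{eqkoszul}. The left side of \eqref{eqmixed} becomes the fiber of the inclusion
\[
\bigoplus_{n\ge0}\RHom_Y(G,G'\otimes\sL^n)\longrightarrow\bigoplus_{n\ge-1}\RHom_Y(G,G'\otimes\sL^n) .
\]
This fiber is $\RHom_Y(G,G'\otimes\sL^{-1})[-1]$. Since $\sL^{-1}[-1]=\omega_Y[m]$, Serre duality gives \eqref{eqmixed}.

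In the same way, the left side of \eqref{eqtorsion} is the fiber of a map $\RHom_Y(G,G')\to\RHom_Y(G\otimes\sL,G')$. The projection from this fiber to $\RHom_Y(G,G')$ is the forgetful map, and it is split by $\iota_*$. The complementary summand is again $\RHom_Y(G,G'\otimes\sL^{-1})[-1]$.
\end{proof}

Put $P=\iota_*T$ and $\Lambda_Y=\Ext^0_{\cat M}(P,P)$.

\begin{lemma}\label{lemtrivext}
The complex $\RHom_{\cat M}(P,P)$ has cohomology in degree zero only, and $\Lambda_Y$ is the trivial extension $A\ltimes A^*$. In particular, $\Lambda_Y$ is a finite-dimensional symmetric algebra.
\end{lemma}

\begin{proof}
By \eqref{eqtorsion}, the cohomology is $A\oplus A^*$ in degree zero. The forgetful map $\Lambda_Y\to A$ is an algebra map split by $\iota_*$. By naturality, its kernel $J$ is isomorphic to $A^*$ as an $A$-bimodule.

It remains to show that $J^2=0$. Let $f,g\in J$. A map out of a free module is determined by its underlying map of sheaves. Hence an element of $J$ vanishes after precomposition with any map from a free module. In particular, $f$ vanishes on $\pi^*T$, so by \eqref{eqkoszul} it factors through a map $f':\pi^*(T\otimes\sL)[1]\to P$. For the same reason $gf'=0$, and therefore $gf=0$.
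\end{proof}

\begin{proposition}\label{propequivalence}
The functor $\Phi=\RHom_{\cat M}(P,-)$ restricts to an equivalence $\cat D\to\Db(\Lambda_Y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemtrivext} we may regard $\Phi$ as a functor to the derived category of all $\Lambda_Y$-modules. By \eqref{eqmixed} it sends $\cat D$ to $\Db(\Lambda_Y)$.

\emph{Full faithfulness.} Let $\cat M_0\subset\cat M$ be the localizing subcategory generated by $P$. It contains all $\iota_*G$, because $T$ generates $\Db(Y)$. Since $P$ is compact, $\Phi$ preserves colimits. Therefore the map
\begin{equation}\label{eqff}
\RHom_{\cat M}(X,X')\longrightarrow\RHom_{\Lambda_Y}(\Phi X,\Phi X')
\end{equation}
is an equivalence for all $X\in\cat M_0$ and $X'\in\cat M$.

Now let $X,X'\in\cat D$. Using the multiplication maps $u$, define
\[
X[u^{-1}]=\colim\big(X\to X\otimes\sL^{-1}\to X\otimes\sL^{-2}\to\cdots\big) ,
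\]
and let $X_0$ be the fiber of $X\to X[u^{-1}]$. We make three observations.
\begin{pnum}
\item $X_0$ lies in $\cat M_0$. Indeed, the cofiber of each transition map lies in $\cat M_0$. This is \eqref{eqkoszul} if $X$ is free, and it follows for all $X\in\cat D$ by thickness.
\item $\Phi(X[u^{-1}])=0$. This follows from \eqref{eqkoszul} for $G=T$, because $u$ acts invertibly on $X[u^{-1}]$.
\item $\RHom_{\cat M}(X[u^{-1}],X')=0$. This complex is the limit of the complexes $\RHom_{\cat M}(X,X'\otimes\sL^n)$. There is a constant $c$, independent of $n$, such that the $n$-th of them has no cohomology below degree $nd-c$. For free modules this follows from \eqref{eqfree}, and the general case follows by thickness. In each fixed degree, the tower of cohomology groups is thus eventually zero, and the limit vanishes by the Milnor sequence.
\end{pnum}
By (ii) and (iii), neither side of \eqref{eqff} changes if we replace $X$ with $X_0$. By (i), the map \eqref{eqff} is an equivalence.

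\emph{Essential surjectivity.} The category $\cat D$ is idempotent complete, so its essential image is thick. It suffices to find every simple $\Lambda_Y$-module in the image. These are the simple $A$-modules, with $J$ acting by zero. By \eqref{eqmixed}, the restriction of $\Phi(\pi^*G)$ to $A$ is $\RHom_Y(T,G\otimes\omega_Y[m])$. By \eqref{eqtilting} we can choose $G$ so that this is any prescribed simple $A$-module. Then $\Phi(\pi^*G)$ is a one-dimensional $\Lambda_Y$-module, on which the nilpotent ideal $J$ must act by zero.
\end{proof}

\begin{theorem}\label{thmconstruction}
Let $Y$ be an admissible variety of odd dimension $m$. There is a finite-dimensional symmetric algebra $\Lambda_Y$ and a rigid symmetric monoidal structure on $\Db(\Lambda_Y)$ whose unit $I$ is a one-dimensional module, such that
\begin{equation}\label{eqext}
\Ext^{\,n(m+1)+i}_{\Lambda_Y}(I,I)\cong H^i(Y,\omega_Y^{-n})\qquad\text{for } n\ge0,\ 0\le i\le m ,
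\end{equation}
compatibly with products. All Ext groups between finite-dimensional $\Lambda_Y$-modules grow at most polynomially.
\end{theorem}

\begin{proof}
We transport the monoidal structure of $\cat D$ along Proposition~\ref{propequivalence}. By \eqref{eqmixed} and \eqref{eqnormalization}, the unit is $\Phi(\sS)\simeq\RHom_Y(\OO_Y,T)^*\simeq k$. Its Ext algebra is the hypercohomology algebra of $\sS$, which gives \eqref{eqext}.

For a coherent sheaf $G$ and any line bundle $L$ on $Y$, one has $\dim H^i(Y,G\otimes L^n)=O(n^m)$, see \cite[Section~1.2]{Lazarsfeld}. By \eqref{eqfree} and thickness, $\dim\Ext^j(X,X')=O(j^m)$ for all $X,X'\in\cat D$.
\end{proof}

From now on we identify $\cat D$ with $\Db(\Lambda_Y)$. The perfect complexes correspond to the thick subcategory generated by the objects $\iota_*G$.

\begin{remark}\label{remnotexact}
For distinct points $y,y'\in Y$, the non-zero objects $\iota_*k(y)$ and $\iota_*k(y')$ have monoidal product zero. In the derived category of a finite tensor category this cannot happen. There, the K\"unneth formula holds, and the monoidal product of non-zero objects is non-zero. Hence $\cat D$ is not monoidally equivalent to the derived category of any finite tensor category.
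\end{remark}

\begin{example}[Quantum groups]
For $Y=\PP^1$, the algebra $A$ is the Kronecker algebra. Its trivial extension $\Lambda_Y$ is the basic algebra of a non-semisimple block of the small quantum group $\mathsf u_q(\mathfrak{sl}_2)$ at a root of unity of odd order. Formula \eqref{eqext} gives $\bigoplus_nH^0(\PP^1,\OO(2n))$, the coordinate ring of the nilpotent cone of $\mathfrak{sl}_2$, in agreement with \cite{GK}. By Remark~\ref{remnotexact}, the monoidal product is not the one coming from a Hopf structure.
\end{example}

\section{Comparison Theorem}

We keep the notation of the previous section and write
\[
R=\Ext^*(I,I)=\bigoplus_{n\ge0}H^*(Y,L^n),\qquad S=\bigoplus_{n\ge0}H^0(Y,L^n)\subset R .
\]
The classes in $H^{>0}$ form a nilpotent ideal of $R$. The quotient by it is the anticanonical ring $S$, which is a domain. Thus $S$ is the quotient of $R$ by its nilradical, and $\Proj R=\Proj S$ as topological spaces.

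\begin{theorem}[Comparison Theorem]\label{thmcomparison}
Let $Y$ be an admissible variety of odd dimension.
\begin{pnum}
\item $\Db(\Lambda_Y)$ has finitely generated cohomology if and only if $\omega_Y^{-1}$ is semiample.
\item If $\omega_Y^{-1}$ is semiample, then $\Db(\Lambda_Y)$ has the tensor product property if and only if $\omega_Y^{-1}$ is ample.
\end{pnum}
\end{theorem}

For the proof, we compare support varieties with a support theory that lives on $Y$. At a point $y\in Y$, the fiber of $\sS[u^{-1}]=\bigoplus_{n\in\mathbb Z}\sL^n$ is a graded field $K_y\cong k[v^{\pm1}]$, with $v$ in degree $d$. For $X\in\cat D$ we put
\[
X(y)=X\otimes_{\sS}K_y,\qquad \sigma(X)=\{y\in Y\mid X(y)\neq0\} .
\]

\begin{lemma}\label{lemsupport}
Let $X,X'\in\cat D$.
\begin{pnum}
\item The set $\sigma(X)$ is closed, and $\sigma(X\otimes X')=\sigma(X)\cap\sigma(X')$.
\item A section $s\in H^0(Y,L^n)$ with $n>0$ has nilpotent image in $\Ext^*(X,X)$ if and only if it vanishes on $\sigma(X)$.
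\item If $X$ is perfect over $\Lambda_Y$, then $\sigma(X)$ is empty.
\end{pnum}
\end{lemma}

\begin{proof}
The functor $X\mapsto X(y)$ is monoidal and takes values in modules over a graded field. The K\"unneth formula therefore gives the equality in (i).

Let $U\subset Y$ be an affine open subset on which $L$ has a trivialization $v$. The restriction of $X[u^{-1}]$ to $U$ is a perfect differential graded module over the Noetherian graded ring $\OO(U)[v^{\pm1}]$. Its cohomology is $d$-periodic, and the sum $N_U$ of $d$ consecutive cohomology groups is a finitely generated $\OO(U)$-module.

For $y\in U$, we obtain $X(y)$ by localizing this module at $y$ and taking successive cones on a regular system of parameters. Each cone has cohomology that is finitely generated in each degree. By Nakayama's Lemma, such a cone is acyclic only if the module it is built from is acyclic. Hence $\sigma(X)\cap U$ is the support of $N_U$. This completes the proof of (i).

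Since $X$ is compact, $s$ has nilpotent image in $\Ext^*(X,X)$ if and only if the telescope $X[s^{-1}]$ vanishes. This can be checked on the sets $U$. There we have $s=fv^n$ with $f\in\OO(U)$, and inverting $s$ means inverting both $f$ and $v$. So the telescope vanishes on $U$ if and only if $N_U[f^{-1}]=0$, that is, if and only if $f$ vanishes on the support of $N_U$. This proves (ii).

Part (iii) follows from \eqref{eqkoszul}, because $u$ becomes invertible over $K_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcomparison}]
For $y\in Y$, put $X_y=\pi^*k(y)$. Then $\sigma(X_y)=\{y\}$.

(i) Suppose that the cohomology is finitely generated. By \eqref{eqfree},
\[
\Ext^*(I,X_y)=\bigoplus_{n\ge0}L^n|_y .
\]
The algebra $R$ acts on this space through the evaluation of sections at $y$. The classes in $H^{>0}$ act by zero, since their degrees are not divisible by $d$. The module is infinite-dimensional and finitely generated, so some section of a positive power of $L$ does not vanish at $y$. As $Y$ is quasi-compact, $L$ is semiample.

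Conversely, suppose that $L^e$ is globally generated. Then $L^e=\psi^*\OO(1)$ for a morphism $\psi:Y\to\PP^N$. For $G\in\Db(Y)$ and $0\le a<e$, the projection formula gives
\[
\bigoplus_{n\ge0}H^*(Y,G\otimes L^{a+ne})=\bigoplus_{n\ge0}H^*\big(\PP^N,R\psi_*(G\otimes L^a)(n)\big) .
\]
The complex $R\psi_*(G\otimes L^a)$ is bounded with coherent cohomology. By Serre's theorems, the right side is a finitely generated module over the homogeneous coordinate ring $B$ of $\PP^N$. So $\Ext^*(I,\pi^*G)$ is finitely generated over $B$. Since $B$ is Noetherian, the same holds for $\Ext^*(I,X)$ for every $X\in\cat D$. The case $X=I$ shows that $R$ is a finitely generated algebra.

(ii) Since $L$ is semiample, there is a proper morphism $\varphi:Y\to\Proj S$. By Lemma~\ref{lemsupport}~(ii), the closed sets $V(X)$ and $\varphi(\sigma(X))$ have the same homogeneous ideal in positive degrees. Therefore
\begin{equation}\label{eqsupports}
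V(X)=\varphi(\sigma(X)) .
\end{equation}

If $L$ is ample, then $\varphi$ is an isomorphism, and the tensor product property follows from Lemma~\ref{lemsupport}~(i).

Suppose that $L$ is not ample. A power of $L$ is the pullback of an ample line bundle along $\varphi$, so $\varphi$ is not finite. Being proper, it has a fiber of positive dimension. Choose distinct points $y,y'$ in such a fiber. Then $V(X_y)=V(X_{y'})=\{\varphi(y)\}$ by \eqref{eqsupports}, whereas $X_y\otimes X_{y'}=\pi^*(k(y)\otimes k(y'))=0$.
\end{proof}

\section{The Ext algebra and the failure of finite generation}

We now choose the variety. Let $C_0\subset\PP^2$ be a smooth cubic, and let $W_t$ be the blow-up of $\PP^2$ in $t$ distinct points $p_1,\dots,p_t$ of $C_0$. We denote by $C$ the strict transform of $C_0$ and by $H$ the pullback of a line. Then $\omega_{W_t}^{-1}=\OO(C)$ and $C^2=9-t$.

\begin{lemma}\label{lemten}
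For $n\ge0$, we have $h^0(W_{10},nC)=1$, $h^1(W_{10},nC)=n(n+1)/2$ and $h^2(W_{10},nC)=0$.
\end{lemma}

\begin{proof}
For $n\ge1$, the restriction of $\OO(nC)$ to $C$ has degree $-n$. Every section therefore vanishes on $C$, and $h^0=1$ by induction. By Serre duality, $h^2(nC)=h^0(-(n+1)C)=0$. Finally, Riemann--Roch gives $\chi(nC)=1-n(n+1)/2$.
\end{proof}

The next lemma is Zariski's example \cite{Zariski}, see also \cite[Section~2.3]{Lazarsfeld}. We recall the proof to make clear that it works in every characteristic.

\begin{lemma}[Zariski]\label{lemzariski}
Let $t=12$ and $D=C+H$. Suppose that the degree zero line bundle $\eta=\OO(D)|_C=\OO_{C_0}(4H-p_1-\dots-p_{12})$ has infinite order. Then $\bigoplus_{n\ge0}H^0(W_{12},nD)$ is not a finitely generated algebra.
\end{lemma}

\begin{proof}
For $n\ge1$, the line bundle $\eta^n$ on the elliptic curve $C$ is acyclic. Hence
\begin{equation}\label{eqzariski}
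H^i(nD-C)\xrightarrow{\ \cong\ }H^i(nD)\qquad\text{for all } i .
\end{equation}
In particular, every section of positive degree vanishes on $C$.

Let $\ell\in|H|$ be a general line. Since $nD-C=(n-1)D+H$, there is an exact sequence
\[
0\longrightarrow\OO((n-1)D)\longrightarrow\OO(nD-C)\longrightarrow\OO_\ell(4n-3)\longrightarrow0 .
\]
Together with \eqref{eqzariski} and $H^1(\OO)=0$, it shows by induction that $H^1(nD)=0$ for all $n\ge0$. So $H^0(nD-C)\to H^0(\OO_\ell(4n-3))$ is surjective. As $\ell$ meets $C$, some section of $\OO(nD-C)$ does not vanish identically on $C$. Thus for every $n\ge1$, some section of $\OO(nD)$ vanishes along $C$ to order exactly one.

If the algebra were generated in degrees at most $e$, every section of degree $n$ would vanish along $C$ to order at least $n/e$. This is a contradiction for $n>e$.
\end{proof}

\begin{theorem}\label{thmcounter}
There are symmetric derived finite tensor categories with each of the following properties.
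\begin{pnum}
\item The Ext algebra of the unit is not finitely generated.
\item The cohomology is finitely generated and the Ext algebra of the unit is a normal Cohen--Macaulay domain concentrated in even degrees. Nevertheless, the tensor product property fails, and support varieties do not distinguish the thick tensor ideals of the stable category.
\item Neither the Ext algebra of the unit nor the Hochschild cohomology is finitely generated modulo nilpotent elements.
\end{pnum}
In {\normalfont(i)} and {\normalfont(ii)} the field $k$ is arbitrary. In {\normalfont(iii)} it is any algebraically closed field that is not algebraic over a finite field.
\end{theorem}

\begin{proof}
In each case we take $\Db(\Lambda_Y)$ for a threefold $Y$ that is admissible by Lemma~\ref{lemadmissible}.

(i) Let $Y=W_{10}\times\PP^1$. By \eqref{eqext}, Lemma~\ref{lemten} and the K\"unneth formula,
\[
\dim R^{4n}=2n+1,\qquad \dim R^{4n+1}=\tfrac12\,n(n+1)(2n+1),\qquad R^{4n+2}=R^{4n+3}=0 .
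\]
In particular, the product of any two odd classes is zero. If $R$ were finitely generated, its odd part would be a finitely generated module over its even part. This is impossible, because the former grows cubically and the latter linearly.

(ii) Let $\mathbb F_2=\PP(\OO\oplus\OO(2))$ be the second Hirzebruch surface and $Y=\mathbb F_2\times\PP^1$. Its anticanonical bundle is globally generated. It is not ample, since it has degree zero on the negative section of $\mathbb F_2$. By Theorem~\ref{thmcomparison}, the cohomology is finitely generated and the tensor product property fails.

The variety $Y$ is toric, so globally generated line bundles on it have no higher cohomology \cite{CLS}. Hence $R=S$, and this algebra lives in degrees divisible by four. It is the semigroup algebra of the lattice points in the cone over a lattice polytope. It is therefore a normal domain, and it is Cohen--Macaulay by Hochster's theorem \cite{Hochster}.

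Let $y\neq y'$ be points in one fiber of $\varphi$, as in the proof of Theorem~\ref{thmcomparison}. By Lemma~\ref{lemsupport}, the conditions $\sigma(X)\subset\{y\}$ and $\sigma(X)\subset\{y'\}$ define two thick tensor ideals of the stable category. They are distinct, since only the first contains $X_y$. By \eqref{eqsupports}, both have support $\{\varphi(y)\}$.

(iii) Since $k$ is not algebraic over a finite field, $C_0$ has a degree zero line bundle of infinite order. Every complete linear system of degree twelve on $C_0$ contains a reduced divisor. So we can choose twelve points as in Lemma~\ref{lemzariski}.

Let $\cat E=\OO\oplus\OO(H)$ and $q:Y=\PP(\cat E)\to W_{12}$. Then $\omega_Y^{-1}=\OO(2)\otimes q^*\OO(C-H)$ and $q_*\OO(2n)=\Sym^{2n}\cat E$. Consequently
\[
S=\bigoplus_{n\ge0}\ \bigoplus_{a=0}^{2n}H^0\big(W_{12},nC+(a-n)H\big) ,
\]
and this algebra is bigraded by $(n,a)$. The summands with $a<2n$ form an ideal. The quotient by this ideal is the section ring of $D=C+H$, which is not finitely generated by Lemma~\ref{lemzariski}. Hence $S$, the quotient of $R$ by its nilradical, is not finitely generated.

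By Proposition~\ref{propformal}~(iii), the algebra $HH^*(\Lambda_Y)$ surjects onto $R$ and thus onto the domain $S$. This surjection annihilates all nilpotent elements. So $HH^*(\Lambda_Y)$ is not finitely generated modulo nilpotent elements either.
\end{proof}

\section{Realizing section rings as homotopy invariants}

In \cite{SW}, the unit is only one of many commutative algebras whose homotopy invariants are considered. We finish by showing how large the corresponding class of algebras is in the derived setting.

\begin{corollary}\label{coruniversal}
Let $M$ be a line bundle on a projective variety $Z$. There is a symmetric derived finite tensor category, a commutative algebra $\mathbb T$ in it and an even number $d>0$ such that
\[
\Ext^*(I,\mathbb T)\cong\bigoplus_{n\ge0}H^{*-nd}(Z,M^n)
\]
as graded algebras.
\end{corollary}

\begin{proof}
Write $M=M_1\otimes M_2^{-1}$ with $M_1$ and $M_2$ very ample. This gives a closed embedding of $Z$ into $W=\PP^a\times\PP^b$ with $\OO(1,-1)|_Z\cong M$. After increasing $a$ by one if necessary, we may assume that $a+b$ is even.

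Let $Y$ be the projective completion of the total space of the line bundle $N=\omega_W\otimes\OO(1,-1)$. It has odd dimension $a+b+1$ and is admissible by Lemma~\ref{lemadmissible}. It contains $W$ as the zero section, with normal bundle $N$. By the adjunction formula,
\[
\omega_Y^{-1}|_W\cong\omega_W^{-1}\otimes N\cong\OO(1,-1) ,
\]
and hence $\omega_Y^{-1}|_Z\cong M$.

Since $Y$ is smooth, $\OO_Z$ is a commutative algebra in $\Db(Y)$. The functor $\pi^*$ is symmetric monoidal, so $\mathbb T=\pi^*\OO_Z$ is a commutative algebra in $\cat D\simeq\Db(\Lambda_Y)$. The claim follows from \eqref{eqfree}, with $d=a+b+2$.
\end{proof}

\end{document}
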